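# Physical supercoherent states of the open NS superstring without a null reference vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach supercoherent states to every smooth massive classical motion of the open string that is not multiply covered. The states satisfy all super-Virasoro constraints exactly, have sharp mass and survive the GSO projection. They are Lorentz covariant with no auxiliary null vector, and they span every massive level of the GSO-projected NS sector. They are defined by projecting Glauber states onto the superconformal primaries of the rest frame. Using a spectral gap for the constraints, we expand this projection to all orders at large mass. The norm is asymptotic to a ratio of Fredholm determinants, which is largest exactly for the rigidly rotating rod. We prove that the states follow the classical motion with Gaussian fluctuations, and we find the limiting Mandel parameter of every excited mode.

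**KEYWORDS**: Supercoherent states; NS superstring; super-Virasoro constraints; classical limit; Mandel parameter.

## 1. Introduction

A coherent state of a string should resemble a classical motion, and it should be physical. The Glauber states of the covariant oscillators have the first property but violate the Virasoro conditions. The difficulty of meeting both demands is discussed in [3].

Hameeda and Rocca [1] built supercoherent states of the open Neveu–Schwarz (NS) string from oscillator eigenstates, and imposed the constraints on expectation values. Their states of nonzero norm leave the timelike bosons unexcited and include the tachyon.

Exactly physical coherent states are obtained from the Del Giudice–Di Vecchia–Fubini (DDF) operators. This was done by Hindmarsh and Skliros for the bosonic string [4], developed by Bianchi and Firrotta [5], and extended to the superstring by Aldi and Firrotta [6]. The vertex operators can be written in covariant form, but they contain a null vector $q$ which is not part of the classical motion. Different choices of $q$ give different states for the same motion, with different fluctuations at leading order (Section 5).

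Here we keep the exact constraints and remove $q$. Two known ideas are the starting point. The first is that physical states can be represented without timelike oscillators; see [7] for the bosonic string and [8] for the no-ghost theorem of the NSR string with one flat timelike direction. The second is to project coherent states onto the solutions of the constraints [9]. In finite dimensions the semiclassical behaviour of such projections is well understood [10, 11].

The string has infinitely many constraints, and its spatial constraint algebra has a central charge, so the projection is not an average over a compact group. It is not evident that the projected state is nonzero, or that it remains near the classical motion. Our contribution is to prove both and to compute the norm and the statistics. To our knowledge, these are the first exactly physical superstring coherent states for general motions that need no reference vector and have a proved classical limit.

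Section 2 describes the physical space. Section 3 constructs the states (Theorem 1), and Section 4 gives their statistics (Theorem 2). Section 5 compares them with the light cone states.

## 2. Quantization of the NS superstring in the rest frame

We work in ten dimensions at a timelike momentum $p$. Let $\mathcal H$ be the Fock space of the oscillators orthogonal to $p$:
$$[\alpha^a_m,\alpha^b_n]=m\delta^{ab}\delta_{m+n},\qquad \{b^a_r,b^b_s\}=\delta^{ab}\delta_{r+s},\qquad \alpha_0^a=0 .$$
Here $a,b=1,\dots,9$, the indices $m,n$ are integers, and $r,s$ are half-odd. The operators
$$L_n=\tfrac12\sum_m :\!\alpha_{n-m}\cdot\alpha_m\!:+\tfrac12\sum_s s:\!b_{n-s}\cdot b_s\!:,\qquad G_r=\sum_m\alpha_m\cdot b_{r-m}\tag{2.1}$$
form a unitary representation of the NS algebra with $c=27/2$.

Let $E_N$ project onto the level $L_0=N$. Let $\mathcal P_N$ be the space of vectors of level $N$ killed by all $L_n,G_r$ with $n,r>0$, and let $\Pi_N$ be its orthogonal projection.

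The timelike parts of the positive constraints kill the timelike vacuum. Hence every vector of $\mathcal P_N$, tensored with that vacuum, is physical when
$$\alpha'M^2=N-\tfrac12 .$$
The inner product is positive definite on these states.

No physical state is lost. Put $\chi=\prod_{n\ge1}(1+x^{n-1/2})/(1-x^n)$. For $c>3/2$, the irreducible NS module of weight $h>0$ has character $x^h\chi$, and the vacuum module has character $(1-x^{1/2})\chi$ [12]. Since $\mathcal H$ has character $\chi^9$,
$$\sum_{N>0}\dim\mathcal P_N\,x^N=\chi^8-1+x^{1/2}.$$
For $N\ge1$ this is the light cone count. By the no-ghost theorem [2], $\mathcal P_N$ is therefore isometric to the space of physical states modulo null states.

The GSO projection keeps odd fermion number, that is, half-odd $N$. From now on $N\in\{\frac32,\frac52,\dots\}$, and
$$\varepsilon=(2N)^{-1/2}.$$

A classical open string at rest, with $\alpha'M^2=N$, is given in static gauge by
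$$\dot{\vec X}\pm\vec X'=2\sqrt{\alpha'N}\,u(\tau\pm\sigma),\qquad u(\theta)=\sum_n u_ne^{-in\theta},\qquad u\cdot u=1,\quad u_0=0 .\tag{2.2}$$
We call $u$ a *loop* if it is real and smooth, satisfies (2.2), and has least period $2\pi$. The last condition excludes multiply covered strings. Great circles $u=(\cos\theta,\sin\theta,0,\dots)$ describe the rigidly rotating rod.

For functions on the circle we write $\langle f,g\rangle=\oint\bar f\cdot g\,d\theta/2\pi$. We let $|\partial|$ multiply the $n$-th Fourier mode by $|n|$, and put $\|f\|_*^2=\langle f,|\partial|f\rangle$. For real $v$, the operator $\alpha(v)=\sum_m v_{-m}\cdot\alpha_m$ obeys
$$[\alpha(v),\alpha(w)]=i\langle v,w'\rangle,\qquad \langle0|e^{i\alpha(v)}|0\rangle=e^{-\|v\|_*^2/4}.\tag{2.3}$$

Finally, $\mathcal S\subset\mathcal H$ denotes the space on which all the norms $\|\phi\|_s=\|(1+L_0)^s\phi\|$ are finite.

## 3. Supercoherent states for the open NS superstring

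### 3.1 Definition and main result

For a loop $u$, define the displacement
$$W=\exp\Big(\varepsilon^{-1}\sum_{n>0}\frac{u_n\cdot\alpha_{-n}-u_{-n}\cdot\alpha_n}{n}\Big),\qquad W^\dagger\alpha_nW=\alpha_n+\varepsilon^{-1}u_n .$$
The fermionic labels are an odd number of smooth, real, antiperiodic functions $\xi_1,\dots,\xi_m$ with values in $\mathbb R^9$, subject to
$$u\cdot\xi_j=0,\qquad \langle\xi_j,\xi_j\rangle=2 .$$
The first condition is the classical supercurrent constraint. The second makes $b(\xi_j)=\sum_r(\xi_j)_{-r}\cdot b_r$ unitary.

We define
$$\boxed{\ \Psi_N(p,u,\xi)=\Pi_N\,W\phi,\qquad \phi=b(\xi_1)\cdots b(\xi_m)|0\rangle .\ }\tag{3.1}$$
Up to signs, these are the odd coefficients of $\Pi_NW\prod_je^{\vartheta_jb(\xi_j)}|0\rangle$ in Grassmann parameters $\vartheta_j$.

Let $S$ multiply the $r$-th mode of an antiperiodic function by $\operatorname{sgn}r$. Introduce the operators
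$$B=\tfrac12\Big(|\partial|+\sum_a u^a|\partial|u^a\Big),\qquad F=\tfrac12\Big(1+S\sum_a u^aSu^a\Big),$$
acting on periodic and on antiperiodic scalar functions respectively. Let $\Lambda$ be $|\partial|$ plus the projection onto constants, and set
$$Z(u)=\frac1{\sqrt{2\pi}}\left(\frac{|\det F|}{\det(\Lambda^{-1/2}B\Lambda^{-1/2})}\right)^{1/2}.\tag{3.2}$$

These are ordinary Fredholm determinants. Indeed, the kernels of $|\partial|$ and $S$ are proportional to $\sin^{-2}\frac{\theta-\theta'}2$ and $\sin^{-1}\frac{\theta-\theta'}2$. Also $u(\theta)\cdot u(\theta')-1=-\frac12|u(\theta)-u(\theta')|^2$ vanishes to second order on the diagonal. Hence $B-\Lambda$ and $F-1$ are smoothing operators.

**Theorem 1.**

(a) *The states (3.1) are physical, GSO even, and have $\alpha'M^2=N-\frac12$. A Lorentz transformation acts on them by transforming $p,u,\xi$. A common shift of $\theta$ in the labels changes only their phase.*

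(b) *For each $N$ they span $\mathcal P_N$.*

(c) *For fixed labels there are vectors $\phi_0,\phi_1,\ldots\in\mathcal S$, independent of $N$, such that for every $k$*
$$\Big\|\Psi_N-E_NW\sum_{j=0}^k\varepsilon^j\phi_j\Big\|\le C_k\,\varepsilon^{k+1}.\tag{3.3}$$

(d) *As $N\to\infty$,*
$$\|\Psi_N\|^2=\frac{Z(u)+o(1)}{\sqrt{2N}},\qquad 0<Z(u)\le\frac1{2\sqrt\pi}.\tag{3.4}$$
*The upper bound is attained exactly for the rotating rod.*

Part (a) follows from Section 2, because $\mathcal H$ and $\Pi_N$ are determined by $p$ alone and shifts are implemented by $e^{itL_0}$. We prove the other parts in turn.

### 3.2 Completeness

Let $\psi\in\mathcal P_N$ be orthogonal to all the states (3.1). Expand $\psi=\sum_I\psi_I\otimes|I\rangle$ in fermionic occupation states. Up to a nonzero factor, $\langle\psi_I|W|0\rangle$ is a polynomial $p_I$ in the modes $u_n$ with $0<n\le N$. It vanishes identically only if $\psi_I=0$.

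Call $u$ *generic* if no nonzero real antiperiodic trigonometric polynomial $z$ of degree at most $N$ is everywhere parallel to $u$. For such $u$, the modes $\xi_r$, $0<r\le N$, of a function $\xi\perp u$ can be prescribed freely. Otherwise some such $z$ would be orthogonal to every $\xi\perp u$, and hence parallel to $u$.

By Wick's theorem and induction on $m$, the span of the vectors $\phi$ contains the normal ordered odd products of the $b(\xi_j)$ acting on $|0\rangle$. It follows that every $p_I$ vanishes on generic loops.

Now take any real trigonometric polynomial $y$, of zero mean and degree at most $N$, that is close to $\frac12(\cos\theta,\sin\theta,0,\dots)$. For small $c\in\mathbb R^9$, apply the Gram–Schmidt process to $y+c$ and the third and fourth basis vectors. This gives orthonormal fields $e_3,e_4$ orthogonal to $y+c$. For a large integer $J$, put
$$u=y+c+\sqrt{1-|y+c|^2}\,\big(e_3\cos J\theta+e_4\sin J\theta\big).$$
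As $J\to\infty$, the modes of $u$ of order at most $N$ tend to those of $y+c$, uniformly in $c$. Brouwer's theorem then gives $c=c_J\to0$ with $u_0=0$. Since $u_1\ne0$, this $u$ is a loop.

The component $u^3$ has at least $2J$ zeros. If $z$ is parallel to $u$ and $J>N$, then $z^3$ has too many zeros and vanishes identically. So $z$ vanishes wherever $u^3\neq0$, and $z=0$. Thus $u$ is generic.

Letting $J\to\infty$, we see that $p_I$ vanishes at the modes of $y$. These fill an open set, so $\psi=0$. This proves (b).

### 3.3 A spectral gap for the constraints

Consider
$$\Delta=\sum_{n>0}L_{-n}L_n+\tfrac14\sum_{r>0}r\,G_{-r}G_r .\tag{3.5}$$
It commutes with $L_0$, and its kernel at level $N$ is $\mathcal P_N$. Operators of this type occur as quantum super-KdV Hamiltonians [13], but we use no integrability.

**Lemma 1.** *For $N\ge4$, the nonzero eigenvalues of $\Delta$ at level $N$ are at least $N/100$.*

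*Proof.* The space $\mathcal H$ is an orthogonal sum of irreducible modules with highest weights $h\in\{0,\frac12,1,\dots\}$. We must bound $\Delta$ at depth $k=N-h\ge\frac12$ in each of them.

We use the Feigin–Fuchs realization. Take one auxiliary boson $a_n$, with $a_0=0$, and one auxiliary fermion $\psi_r$. Let $\mathcal L_n,\mathcal G_r$ be their generators, as in (2.1). Then
$$L_n=\mathcal L_n+(\kappa+in)a_n+\tfrac12(\kappa^2+1)\delta_{n,0},\qquad G_r=\mathcal G_r+(\kappa+2ir)\psi_r$$
satisfy the NS relations with $c=27/2$. For $\kappa^2=2h-1$, the irreducible module of weight $h$ is a subquotient of this Fock module. Each eigenvalue $\delta$ in question is therefore an eigenvalue of $\Delta$ at auxiliary level $k$. Let $v$ be a unit eigenvector. Note that $\kappa$ is real unless $h=0$, in which case $\kappa=i$.

*A sum of squares.* Define columns of operators, indexed by $n,r>0$:
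$$\mathbf L=(\mathcal L_n,\ \tfrac12\sqrt r\,\mathcal G_r),\qquad \mathbf A=(a_n,\ \tfrac12\sqrt r\,\psi_r),\qquad \mathbf C=(na_n,\ r^{3/2}\psi_r).$$
Then $\Delta=(\mathbf L+\bar\kappa\mathbf A+i\mathbf C)^\dagger(\mathbf L+\kappa\mathbf A+i\mathbf C)$. Clearly $\mathbf C^\dagger\mathbf A$ is Hermitian. So is $\mathbf C^\dagger\mathbf L$, because
$$\mathbf C^\dagger\mathbf L-\mathbf L^\dagger\mathbf C=-\tfrac12\!\!\sum_{l+m+n=0}\!\! n:\!a_la_ma_n\!:+\tfrac12\!\!\sum_{m+r+s=0}\!\!(r^2+rs+s^2):\!a_m\psi_r\psi_s\!:\;=0 .$$
The first sum vanishes by symmetrization, and the second by antisymmetry. Hence
$$\Delta=(\mathbf L+\bar\kappa\mathbf A)^\dagger(\mathbf L+\kappa\mathbf A)+\mathbf C^\dagger\mathbf C.\tag{3.6}$$

*A bound on $\mathbf L$.* For $j>0$, put $x_j=\|a_jv\|$ if $j$ is an integer and $x_j=\sqrt j\,\|\psi_jv\|$ if $j$ is half-odd. Then
$$\sum_j x_j^2=k,\qquad \|\mathbf Cv\|^2=\sum_j j^2x_j^2\ge\frac k4,\qquad \|\mathbf Av\|^2\ge\frac k4 .$$
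In each monomial of $\mathcal L_t$ or $\mathcal G_t$, let the oscillator of larger index act first. That index is at least $t/2$. The remaining oscillator has norm at most $\sqrt k$ if it is bosonic, and at most $1$ if it is fermionic. Only indices up to $k$ contribute. So the component of $\mathbf Lv$ with index $t$ has norm at most $\sqrt k\sum_{j\ge t/2}x_j$.

Hardy's inequality in dual form [14] reads $\sum_{P\ge1}(\sum_{J\ge P}y_J)^2\le4\sum_J J^2y_J^2$. Applied with $J=2j$, it gives
$$\|\mathbf Lv\|^2\le32k\,\|\mathbf Cv\|^2.\tag{3.7}$$

*The case $h\ge\frac12$.* Here $\delta=\|(\mathbf L+\kappa\mathbf A)v\|^2+\|\mathbf Cv\|^2$, so $k\le4\delta$. By (3.7) and Cauchy–Schwarz,
$$\tfrac14\kappa^2k\le\kappa^2\|\mathbf Av\|^2\le(1+32k)\delta\le34k\delta .$$
Therefore $N=\frac12(\kappa^2+1)+k\le68\delta+2k\le76\delta$.

*The case $h=0$.* Now $k=N\ge4$. The real part of (3.6) gives $\delta=\|\mathbf Lv\|^2+e$, where
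$$e=\sum_{n>0}(n^2-1)x_n^2+\sum_{r>0}(r^2-\tfrac14)x_r^2\ \ge0.$$
Since $\sum_{j\ge3/2}j^{-2}<2$, we have
$$\sum_{j\ge3/2}x_j\le2\sqrt e,\qquad \sum_{j\ge3/2}x_j^2\le\frac e2 .$$
The operator $\mathcal L_2-\frac12a_1^2$ contains only monomials whose larger index is at least $3/2$. Hence
$$\|a_1^2v\|\le2\|\mathcal L_2v\|+4\sqrt{ke}\le5\sqrt{k\delta}.$$
If $\delta>k/4$, we are done. Otherwise $x_1^2\ge k-\frac12-\frac k8\ge\frac k2+1$. Jensen's inequality gives $\|a_1^2v\|^2\ge x_1^2(x_1^2-1)\ge k^2/4$, and so $\delta\ge k/100$. ∎

### 3.4 Expansion of the projection

Put $\ell_n=\sum_mu_{n-m}\cdot\alpha_m$ and $g_r=\sum_su_{r-s}\cdot b_s$. The identity $u\cdot u=1$ implies
$$[\ell_m,\ell_n]=m\delta_{m+n},\qquad\{g_r,g_s\}=\delta_{r+s},$$
$$W^\dagger L_nW=N\delta_{n,0}+\varepsilon^{-1}\ell_n+L_n,\qquad W^\dagger G_rW=\varepsilon^{-1}g_r+G_r .\tag{3.8}$$
Consequently
$$W^\dagger\varepsilon^2\Delta W=H_0+\varepsilon V,\qquad H_0=\sum_{n>0}\ell_{-n}\ell_n+\tfrac14\sum_{r>0}r\,g_{-r}g_r,\qquad V=H_1+\varepsilon\Delta,$$
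where $H_1$ collects the cross terms.

Let $\Pi_B^{(K)}$ project onto the joint kernel of the $\ell_n$ with $0<n\le K$. Define $\Pi_F^{(K)}$ in the same way from the $g_r$. Let $\Pi_B,\Pi_F$ be their strong limits.

**Lemma 2.** *The operators $W,H_0,H_1,\Delta$ map $\mathcal S$ continuously to itself. The operator $H_0$ is essentially self-adjoint on $\mathcal S$. Its spectrum lies in $\frac18\mathbb Z_{\ge0}$, and its kernel projection is $\Pi_B\Pi_F$. The resolvent $R(z)=(H_0-z)^{-1}$ is continuous on $\mathcal S$, uniformly for $|z|=1/400$.*

*Proof.* The usual energy bounds show that $L_n,G_r,\ell_n,g_r$ are bounded from $\|\cdot\|_{s+1}$ to $\|\cdot\|_s$, with constants polynomial in the index. For positive index, their action on $\mathcal S$ decays faster than any power of the index. This is because an operator lowering the level by $n$ kills all levels below $n$, and the modes of $u$ decay rapidly. So the series for $H_0,H_1,\Delta$ converge and are continuous on $\mathcal S$.

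We use the following form of the commutator theorem [15]. Suppose $X$ is symmetric on $\mathcal S$, and both $X$ and $[L_0,X]$ are bounded from $\|\cdot\|_{s+1}$ to $\|\cdot\|_s$ for all $s$. Then $X$ is essentially self-adjoint, and $\|e^{itX}\phi\|_s\le e^{C_s|t|}\|\phi\|_s$ for integers $s\ge0$.

This applies to $\alpha(v)$ for smooth $v$, and so covers $W$. To apply it to $H_0$, write $H_0=\sum u^a_ju^b_k\,H^{ab}_{jk}$ with
$$H^{ab}_{jk}=\sum_{n>0}\alpha^a_{-n-j}\alpha^b_{n-k}+\tfrac14\sum_{r>0}r\,b^a_{-r-j}b^b_{r-k}.$$
This operator shifts the level by $j+k$. The terms with $n,r>2(|j|+|k|)$ are products of a creator and an annihilator. By Cauchy–Schwarz, their sum has matrix elements bounded by $C\|L_0^{1/2}\phi\|\,\|L_0^{1/2}\phi'\|$. The remaining $O(1+|j|+|k|)$ terms are bounded one by one. Thus $H^{ab}_{jk}$ is bounded from $\|\cdot\|_{s+1}$ to $\|\cdot\|_s$ by a polynomial in $|j|+|k|$. The decay of $u_j$ now gives the hypotheses.

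The truncation of $H_0$ to $n,r\le K$ is a finite sum of commuting number operators, with spectrum in $\frac18\mathbb Z_{\ge0}$. The truncations converge to $H_0$ on the core $\mathcal S$, and hence in the strong resolvent sense. This gives the claims on the spectrum and the kernel. Finally $e^{16\pi iH_0}=1$, so
$$R(z)=\frac{i}{e^{-16\pi iz}-1}\int_0^{16\pi}e^{it(H_0-z)}dt ,$$
which is continuous on $\mathcal S$. ∎

We can now prove (c) by a resolvent expansion, in the manner used for Bergman kernels [11]. We may assume $N\ge4$. By Lemma 1, on the circle $|z|=1/400$,
$$\|(\varepsilon^2\Delta-z)^{-1}E_N\|\le400,\qquad \Pi_N=-\frac1{2\pi i}\oint(\varepsilon^2\Delta-z)^{-1}E_N\,dz .$$
The vector $\eta=\sum_{j=0}^kR(-\varepsilon VR)^j\phi$ lies in $\mathcal S$ and satisfies
$$(H_0+\varepsilon V-z)\eta=\phi-(-\varepsilon VR)^{k+1}\phi .$$
Apply $E_NW$ and invert $\varepsilon^2\Delta-z$. This gives
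$$(\varepsilon^2\Delta-z)^{-1}E_NW\phi=E_NW\eta+O(\varepsilon^{k+1})$$
uniformly on the circle. Integrating and collecting powers of $\varepsilon$ proves (3.3). All the $\phi_j$ have odd fermion number.

Since $\{b(\xi_j),g_r\}=(u\cdot\xi_j)_r=0$, the leading term is
$$\phi_0=\Pi_B\Pi_F\phi=b(\xi_1)\cdots b(\xi_m)\,\Pi_B\Pi_F|0\rangle .\tag{3.9}$$

### 3.5 The norm

**Lemma 3.** *For $\eta,\eta'\in\mathcal S$ of odd fermion number,*
$$\lim_{N\to\infty}\varepsilon^{-1}\langle W\eta,E_NW\eta'\rangle=\langle\eta,\delta(\ell_0)\eta'\rangle:=\int_{\mathbb R}\frac{ds}{2\pi}\langle\eta,e^{is\ell_0}\eta'\rangle .$$

*Proof.* On the odd sector, $E_N=\int_{-\pi}^\pi e^{it(L_0-N)}dt/2\pi$. Put $t=\varepsilon s$. By (3.8), the integrand becomes $\langle\eta,e^{is(\ell_0+\varepsilon L_0)}\eta'\rangle$. It converges for each $s$, since $\mathcal S$ is a core for $\ell_0$.

For domination, note that $W^\dagger e^{itL_0}W$ equals $Ue^{itL_0}$ up to a phase. Here $U=e^{\rho(d^\dagger-d)}$, where $d$ is a normalized annihilator and
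$$\rho^2=\varepsilon^{-2}\sum_{n>0}\frac{|u_n|^2|e^{int}-1|^2}{n}.$$
Because $u$ has least period $2\pi$, we have $\rho\ge c|s|$ for $|t|\le\pi$, with $c>0$. The identity $[d,[d,U]]=\rho^2U$ and the bound $d^\dagger d\le L_0$ show that the integrand is at most $C\min(1,s^{-2})\|\eta\|_1\|\eta'\|_1$. ∎

Equations (3.3) and (3.9) and Lemma 3 give
$$\varepsilon^{-1}\|\Psi_N\|^2\to Z_BZ_F,\qquad Z_B=\langle0|\delta(\ell_0)\Pi_B|0\rangle,\qquad Z_F=\langle0|\Pi_F|0\rangle .$$

*The bosonic factor.* The vacuum projection of one oscillator is $\int e^{-|z|^2/2}e^{zd^\dagger-\bar zd}\,d^2z/\pi$. Also $\sum_n h_n\ell_{-n}=\alpha(hu)$. Hence
$$\delta(\ell_0)\Pi_B^{(K)}=\int\frac{dh_0}{2\pi}\prod_{n=1}^K\frac{n\,d^2h_n}{\pi}\;e^{-\|h\|_*^2/4}\,e^{i\alpha(hu)},\tag{3.10}$$
where $h$ runs over real trigonometric polynomials of degree at most $K$. By (2.3), the vacuum expectation of the integrand is $e^{-\langle h,Bh\rangle/2}$.

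The form $\langle h,Bh\rangle=\frac12(\|h\|_*^2+\|hu\|_*^2)$ vanishes only for $h=0$, because $u$ is not constant. So $\Lambda^{-1/2}B\Lambda^{-1/2}$, a trace class perturbation of $1$, is bounded below by a positive constant. The integral over $h_1,\dots,h_K$ is therefore at most $Ce^{-ch_0^2}$, uniformly in $K$, and we may let $K\to\infty$. The result is
$$Z_B=(2\pi)^{-1/2}\det(\Lambda^{-1/2}B\Lambda^{-1/2})^{-1/2}>0 .$$

*The fermionic factor.* Put $A=\sum_au^aSu^a$. Then
$$\Pi_F^{(K)}=\prod_{0<r\le K}g_rg_{-r},\qquad \langle0|g_rg_s|0\rangle=\tfrac12(\delta_{r+s}+A_{r,-s}).$$
By Wick's theorem, $\langle0|\Pi_F^{(K)}|0\rangle$ is the Pfaffian of the antisymmetric matrix $\frac12(S+A)_{r,-s}$ with $|r|,|s|\le K$. Squaring and letting $K\to\infty$ gives $Z_F^2=|\det F|$. Thus $Z_BZ_F=Z(u)$.

To see that $Z_F\ne0$, suppose $Fh=0$, that is, $Ah=-Sh$. The operator $A$ is the compression of the unitary $S$ by the isometry $h\mapsto uh$. Since $\|Ah\|=\|h\|$, we must have $S(uh)=-uSh$.

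Let $h_\pm=\frac12(1\pm S)h$. It follows that $S(uh_\pm)=\mp uh_\pm$. Then the real function $u^a|h_\pm|^2=(u^ah_\pm)\overline{h_\pm}$ has frequencies of one strict sign only, so it vanishes. Hence $h=0$, and $\det F\ne0$.

*The upper bound.* Dropping commuting projections gives
$$Z_B\le\langle0|\delta(\ell_0)|0\rangle=\frac1{\sqrt\pi\,\|u\|_*}\le\frac1{\sqrt\pi},\qquad Z_F\le\|g_{-1/2}|0\rangle\|^2=\sum_{n\ge0}|u_n|^2=\frac12 .$$
Equality requires $\|u\|_*=1$. Then $u$ contains only the first harmonic, so it is a great circle.

Conversely, for a great circle $B=|\partial|$ except on constants, where $B=\frac12$. Also $F=1$ except on the modes $r=\pm\frac12$, where $F=\frac12$. So $Z=1/(2\sqrt\pi)$. This completes the proof of Theorem 1. ∎

## 4. Mandel parameter for the physical supercoherent states

We write $\langle\cdot\rangle_N$ for the expectation in $\Psi_N/\|\Psi_N\|$, which exists for large $N$ by (3.4).

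Let $O$ be either the occupation number $\mathsf N_n=\alpha_{-n}\cdot\alpha_n/n$ or a spin component $J^{ab}$. The spin is gauge invariant. The occupation numbers refer to the representative in $\mathcal P_N$, which is fixed by $p$ alone.

In both cases $O$ commutes with $L_0$, and
$$W^\dagger OW=\varepsilon^{-2}O_{\rm cl}+\varepsilon^{-1}\alpha(v)+O .\tag{4.1}$$

- For $\mathsf N_n$, we have $O_{\rm cl}=|u_n|^2/n$ and $v=(u_ne^{-in\theta}+u_{-n}e^{in\theta})/n$.
- For $J^{ab}$, the function $v$ has zero mean and $v'=u^a\hat e_b-u^b\hat e_a$, where the $\hat e_a$ are the basis vectors.

In both cases $\langle u,v'\rangle=0$. We may therefore define $f$ and $j$ by
$$f'=u\cdot v',\qquad f_0=0,\qquad j=|\partial|f+u\cdot|\partial|v .$$
For the spin, $f=0$.

**Theorem 2.** *Fix the labels and let $N\to\infty$.*

(a) *Products of oscillators tend to their averages over the classical motion:*
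$$\varepsilon^k\langle\alpha^{a_1}_{n_1}\cdots\alpha^{a_k}_{n_k}\rangle_N\to\int_0^{2\pi}\frac{dt}{2\pi}\prod_{i=1}^k u^{a_i}_{n_i}e^{-in_it}.$$

(b) *All moments of $Y=\varepsilon(O-\varepsilon^{-2}O_{\rm cl})$ tend to those of a centred Gaussian of variance*
$$\Sigma=\tfrac12\|v\|_*^2+\|f\|_*^2-\tfrac14\langle j,B^{-1}j\rangle .\tag{4.2}$$

(c) *If $u_n\ne0$, the Mandel parameter [16] of the $n$-th mode satisfies*
$$Q_n=\frac{\langle\mathsf N_n^2\rangle_N-\langle\mathsf N_n\rangle_N^2}{\langle\mathsf N_n\rangle_N}-1\ \longrightarrow\ \frac n{|u_n|^2}\Big(\|f\|_*^2-\tfrac14\langle j,B^{-1}j\rangle\Big).\tag{4.3}$$

*Proof.* (a) If $\sum n_i\neq0$, both sides vanish. Otherwise the rescaled product commutes with $E_N$ and is bounded at level $N$, uniformly in $N$. By (3.3) and (3.4), we may replace $\Psi_N$ by $E_NW\phi_0$. Conjugation by $W$ turns each $\varepsilon\alpha_n$ into $u_n+\varepsilon\alpha_n$, and Lemma 3 gives the limit.

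(b) At level $N$ we have $\|Y\|=O(\varepsilon^{-1})$. Put $\Phi=\sum_{i\le k+1}\varepsilon^i\phi_i$. By (3.3) and (4.1),
$$\langle\Psi_N,Y^k\Psi_N\rangle=\big\langle W\Phi,E_NW(\alpha(v)+\varepsilon O)^k\Phi\big\rangle+O(\varepsilon^2).$$
Lemma 3 then gives $\langle Y^k\rangle_N\to\langle\phi_0,\delta(\ell_0)\alpha(v)^k\phi_0\rangle/Z(u)$. The fermionic factor cancels. The limiting moments are thus generated by
$$\Gamma(y)=Z_B^{-1}\langle0|\Pi_B\,\delta(\ell_0)\,e^{iy\alpha(v)}\,\Pi_B|0\rangle .$$
Differentiation in $y$ under the integral defining $\delta(\ell_0)$ is justified by the decay estimate in Lemma 3.

Write $v=fu+w$. Then $u\cdot w'=0$, so by (2.3) the operator $\alpha(w)$ commutes with every $\ell_n$. The operator $\alpha(fu)$ is linear in the $\ell_n$ with $n\neq0$, and therefore
$$\Pi_Be^{iy\alpha(fu)}\Pi_B=e^{-y^2\|f\|_*^2/4}\,\Pi_B .$$
Insert $e^{iy\alpha(w)}$ into (3.10), complete the square, and let $K\to\infty$ as before. We obtain $\Gamma(y)=e^{-\Sigma y^2/2}$, with
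$$\Sigma=\tfrac12\|f\|_*^2+\tfrac12\min_h\big(\|h\|_*^2+\|w+hu\|_*^2\big).$$
With $h=f+h_1$, the bracket equals
$$\|f\|_*^2+\|v\|_*^2+2\langle h_1,j\rangle+2\langle h_1,Bh_1\rangle .$$
Its minimum is at $h_1=-\frac12B^{-1}j$, and this gives (4.2).

(c) The mean of $\mathsf N_n$ is asymptotic to $\varepsilon^{-2}|u_n|^2/n$, and its variance is $\varepsilon^{-2}(\Sigma+o(1))$. Since $\frac12\|v\|_*^2=|u_n|^2/n$, equation (4.3) follows. ∎

The unprojected state $W|0\rangle$ has $Q_n=0$, so (4.3) is entirely an effect of the constraints. It concerns the actual occupation numbers, whereas the parameter in [1] is built from products of a bosonic and a fermionic annihilator.

**Example.** Let the string rotate in two planes, with distinct coprime frequencies $k,l$ and weights $\lambda+\mu=1$:
$$u=\big(\sqrt\lambda\cos k\theta,\ \sqrt\lambda\sin k\theta,\ \sqrt\mu\cos l\theta,\ \sqrt\mu\sin l\theta,\ 0,\dots\big).$$
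Both $B$ and $F$ are diagonal in Fourier modes:
$$B_n=\tfrac12\big(|n|+\lambda\max(|n|,k)+\mu\max(|n|,l)\big),\qquad F_r=\tfrac12\big(1+\lambda\mathbf 1_{|r|>k}+\mu\mathbf 1_{|r|>l}\big).$$
For the mode $k$ we have $f=0$ and $j=\lambda$. Therefore
$$Z=\frac{1}{\sqrt{\pi(k\lambda+l\mu)}}\prod_{n>0}\frac n{B_n}\prod_{r>0}F_r,\qquad Q_k\to-\frac{k\lambda}{k\lambda+l\mu},\qquad Q_l\to-\frac{l\mu}{k\lambda+l\mu}.$$
Both modes are sub-Poissonian. For the rod, $Q_1\to-1$.

## 5. Comparison with the light cone supercoherent states

A DDF coherent state requires a null vector $q\propto(1,\hat n)$. The classical motion cannot supply $\hat n$ covariantly. For instance, the rod in the $12$ plane is invariant under $SO(2)\times SO(7)$, up to a shift of $\theta$, and this group fixes no direction.

The choice of $\hat n$ affects gauge invariant quantities. Take this rod and $\hat n=(e,0,\sqrt{1-e^2},0,\dots)$. The light cone parameter is $\theta-e\sin\theta$. The classical DDF modes in the transverse direction $2$ are then
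$$\sqrt{2N}\oint\frac{d\theta}{2\pi}\,\sin\theta\;e^{in(\theta-e\sin\theta)}=i\sqrt{2N}\,\mathrm J_n'(ne),$$
where $\mathrm J_n$ is the Bessel function. The modes in direction $4$ vanish.

The generator $J^{24}$ fixes $q$ and rotates the DDF oscillators linearly. In the coherent state with these eigenvalues, the variance of its bosonic part equals the mean number of quanta in direction $2$:
$$2N\sum_{n>0}\frac{\mathrm J_n'(ne)^2}{n}=\frac N2\Big(1-\frac{e^2}4+O(e^4)\Big).$$
A fixed number of fermionic excitations does not alter the term of order $N$. So the spin fluctuations of DDF states depend on $q$ at leading order.

For the states (3.1) we have $v=-\hat e_4\cos\theta$ and $f=j=0$. Theorem 2 gives the variance $N/2+o(N)$, with no choice involved.

## 6. Conclusion

We have constructed supercoherent states of the open NS superstring that obey the constraints as operator equations and depend only on the momentum and on classical data. They contain no tachyon and span each massive GSO-even level. **Their squared norm is asymptotic to $Z(u)/\sqrt{2N}$, they follow the classical motion, and their limiting Mandel parameter is given by (4.3).**

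Equation (3.4) also quantifies the weakness of imposing the constraints only in the mean. The normalized state $W\phi$ has weight of order $N^{-1/2}$ in $\mathcal P_N$. Nevertheless, that small component carries the whole classical motion.

The results concern the free string in the NS sector. The asymptotic statements hold for a fixed smooth loop of least period $2\pi$, and we do not claim uniformity in the loop. We have not treated the Ramond sector or found closed-form vertex operators, for which the DDF construction [6] remains the more convenient tool.
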